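# Independence of algebras beyond edge terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichinger and Mayr characterized independence of finite algebras with a common edge term by subalgebras of small powers and by tolerances. We show that the edge term is needed only on the one-generated subalgebras, and that congruences can replace tolerances. With no hypothesis on terms, we prove that finite algebras $A,B$ are independent exactly when every subalgebra of $A^{|A|}\times B^{|B|}$ is a product. Both criteria are sharp. Finally, we prove a dichotomy: under each idempotent strong Mal'cev condition, deciding independence is either possible in polynomial time or EXPTIME-complete.

## 1. Introduction

Varieties $\mathcal V_1,\dots,\mathcal V_n$ of one signature are *independent* (Foster [3]) if some term $t$ satisfies $\mathcal V_i\models t(x_1,\dots,x_n)\approx x_i$ for every $i$. Algebras are independent if they generate independent varieties.

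A subalgebra of $E\times F$ is a *product subalgebra* if it is the product of its two projections. We call $E\times F$ *skew-free* if each of its congruences is the product of a congruence of $E$ and a congruence of $F$.

For classes $\mathcal A,\mathcal B$ of algebras of one signature and integers $r,s\ge1$, consider the following property.

> $P(r,s)$: for all $A_1,\dots,A_r\in\mathcal A$ and $B_1,\dots,B_s\in\mathcal B$, every subalgebra of $(A_1\times\dots\times A_r)\times(B_1\times\dots\times B_s)$ is a product subalgebra.

We regard $P(0,s)$ and $P(r,0)$ as true. For two algebras $A,B$ we take $\mathcal A=\{A\}$ and $\mathcal B=\{B\}$.

For $k\ge2$, a *$k$-edge term* is a $(k+1)$-ary term $e$ satisfying
$$e(x,x,y,\dots,y)\approx e(x,y,x,y,\dots,y)\approx y,$$
as well as $e(y,\dots,y,x,y,\dots,y)\approx y$ with $x$ in any one of the positions $4,\dots,k+1$. Up to the order of variables, a 2-edge term is a Mal'cev term.

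### Previous results

To my knowledge, the strongest known criterion of this kind is the following.

**Theorem (Aichinger–Mayr [1, Theorem 2.4]).** *Let $A,B$ have a common $k$-edge term. Suppose that $P(r,s)$ holds for $r+s\le\max(2,k-1)$, and that every tolerance of $E\times F$ is a product of tolerances, for all $E\le A$ and $F\le B$. Then $P(m,n)$ holds for all $m,n$.*

For finite algebras the conclusion is equivalent to independence, and for fixed $k$ this gives a polynomial-time algorithm [1, Theorem 7.1]. For arbitrary finite algebras, [1] gives the criterion $P(|A|^2,|B|^2)$ and an EXPTIME upper bound.

Hu and Kelenson [6] proved that finitely many subvarieties of a congruence permutable variety are independent if and only if they are pairwise disjoint. In particular, pairwise independence suffices there.

Kaarli and Mayr [7] proved that the polynomial operations of a finite skew-free product with a Mal'cev or majority term are exactly the pairs of polynomial operations of the factors. For 3-edge terms this was known under the additional hypothesis that all tolerances are products [1, Theorem 6.3].

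### New results

**Theorem 1.** *Let $k\ge2$. Let $e$ be a term that is a $k$-edge term of every **one-generated subalgebra** of every member of $\mathcal A\cup\mathcal B$. Then $P(m,n)$ holds for all $m,n$ if and only if the following conditions hold.*

1. *$P(r,s)$ holds whenever $r+s\le\max(2,k-1)$.*
2. *$E\times F$ is skew-free whenever $E\le A\in\mathcal A$ and $F\le B\in\mathcal B$, one of $E,F$ is generated by one element, and the other by at most two.*
3. *If $e$ is not an edge term of $\mathcal A$, then $P(1,k-1)$ holds. If $e$ is not an edge term of $\mathcal B$, then $P(k-1,1)$ holds.*

This contains the Aichinger–Mayr theorem: in their setting (3) is void, and their tolerance hypothesis implies (2). For $k=2$, condition (3) is always part of (1).

The hypothesis on $e$ forces no nontrivial idempotent Mal'cev condition. For example, it holds with $k=2$ for all idempotent algebras, and for all completely regular semigroups with inversion.

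**Corollary 2.** *Let $A,B$ be finite algebras whose one-generated subalgebras have a common $k$-edge term. They are independent if and only if $P(r,s)$ holds whenever $r+s\le\max(4,k)$. For fixed $k$ and arbitrary finite signatures, this can be decided in polynomial time from the operation tables.*

**Corollary 3.** *Suppose that the one-generated members of varieties $\mathcal V_1,\dots,\mathcal V_n$ have a common $k$-edge term $e$. Put $h=\max(2,k-1)$ if $e$ is an edge term of every $\mathcal V_i$, and $h=k$ otherwise. If every subfamily of at most $h$ of these varieties is independent, then the whole family is independent.*

**Corollary 4.** *Let $A,B$ be finite algebras with a common 3-edge term. Every pair of polynomial operations of $A$ and $B$ of equal arity defines a polynomial operation of $A\times B$ if and only if $A\times B$ is skew-free.*

The next theorem has no hypothesis on terms.

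**Theorem 5.** *Similar finite algebras $A,B$ are independent if and only if $P(|A|,|B|)$ holds. For any prescribed sizes $|A|,|B|\ge2$, neither exponent can be lowered, even if the other is raised arbitrarily.*

Finally, we determine exactly which idempotent strong Mal'cev conditions allow a test of bounded arity or a polynomial-time algorithm. Let $\mathcal V$ be an idempotent variety of finite signature $\tau$, without nullary symbols. Two similar finite algebras of finite signature form a *$\mathcal V$-pair* if there are terms, one for each symbol of $\tau$, that turn both into members of $\mathcal V$. They form a *weak $\mathcal V$-pair* if there are terms that do this for all their one-generated subalgebras.

**Theorem 6.** *Let $\mathcal V$ be as above.*

**(a)** *Suppose that every finite member of $\mathcal V$ has an edge term, and put*
$$k=\max\Bigl(4,\ 1+\sum_{f\in\tau}(\operatorname{arity}(f)-1)\Bigr).$$
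*A weak $\mathcal V$-pair is independent if and only if $P(r,s)$ holds whenever $r+s\le k$. This can be decided in polynomial time.*

**(b)** *Otherwise, independence of $\mathcal V$-pairs $(A,B)$ is EXPTIME-complete, even for a fixed signature and a fixed algebra $B$. Consequently there is no polynomial-time algorithm, and no fixed $N$ for which $P(N,N)$ characterizes independence of $\mathcal V$-pairs.*

Section 5 shows that the conditions in Theorem 1 are sharp and that Corollary 4 fails for 4-edge terms.

## 2. Minimal failures of the product property

We use three elementary facts, implicit in [1].

**(F1)** $P(r,s)$ implies $P(r',s')$ for $r'\le r$ and $s'\le s$. To see this, repeat coordinates.

**(F2)** $P(r,s)$ holds if and only if, for all choices of factors and all $a,a'\in\prod A_i$ and $b,b'\in\prod B_j$, some binary term $t$ satisfies
$$t(a,a')=a,\qquad t(b,b')=b'.$$
Indeed, these equations say that $(a,b')$ lies in the subalgebra generated by $(a,b)$ and $(a',b')$. Hence independence implies every $P(r,s)$. For two finite algebras the converse follows by letting the coordinates list all pairs of elements.

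**(F3)** $P(2,2)$ implies that $E\times F$ is skew-free for all $E\le A\in\mathcal A$ and $F\le B\in\mathcal B$. To see this, view a congruence as a subalgebra of $E^2\times F^2$.

Call $(r,s)$ *critical* if $P(r,s)$ fails while $P(r-1,s)$ and $P(r,s-1)$ hold. If $P(m,n)$ fails, there is a critical pair with $r\le m$ and $s\le n$.

Fix a critical pair $(r,s)$. A *witness* $(R,z)$ consists of a subalgebra $R\le\prod_{i=1}^rA_i\times\prod_{j=1}^sB_j$ and a tuple $z=(a,b)\notin R$ such that $(a,b'),(a',b)\in R$ for some $a',b'$. We number the coordinates $1,\dots,r+s$. The first $r$ form the *left side* and the others the *right side*.

**Lemma 7.** *Let $(R,z)$ be a witness for a critical pair.*

**(a)** *For every coordinate $i$ there is a tuple $z^i\in R$ that agrees with $z$ outside $i$.*

**(b)** *Let $I$ be a nonempty proper subset of one side. Let $S$ be a subalgebra of the product of the factors indexed by $I$, with $z|_I\in S$. Put $R'=\{x\in R:x|_I\in S\}$. Then $(R',z)$ is a witness.*

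*Proof.* (a) By criticality, deleting coordinate $i$ from $R$ gives a product subalgebra. Its two projections contain the corresponding parts of $z$. So it contains $z$ with coordinate $i$ deleted.

(b) Say $I$ lies in the left side, and choose a left coordinate $j\notin I$. Both $(a,b')$ and $z^j$ belong to $R'$, and the right part of $z^j$ is $b$. Also $z\notin R'$. ∎

**Proof of the criterion in Theorem 5.** Independence implies $P(|A|,|B|)$. Conversely, suppose that $A,B$ are not independent, and take a witness $(R,z)$ for a critical pair $(r,s)$. Since $R$ is not a product, $|A|,|B|\ge2$.

Suppose that $r>|A|$. Then $r\ge3$, and $z_i=z_j$ for two distinct left coordinates $i,j$. By Lemma 7(b), the subalgebra $R'=\{x\in R:x_i=x_j\}$ also gives a witness. By Lemma 7(a), some tuple of $R'$ agrees with $z$ outside $i$. The equation $x_i=x_j$ forces this tuple to equal $z$, a contradiction.

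Thus $r\le|A|$, and likewise $s\le|B|$. By (F1), $P(|A|,|B|)$ fails. ∎

Sharpness is proved in Section 5. We next use Lemma 7 to move a witness into one-generated subalgebras.

**Lemma 8.** *Every critical pair has a witness $(R,z)$ with the following properties, where $Z_i$ is the projection of $R$ to coordinate $i$.*

- *Every $Z_i$ is generated by at most two elements.*
- *If the side containing $i$ has at least two coordinates, then $Z_i=\langle z_i\rangle$.*
- *$R$ is maximal among the subalgebras of $\prod Z_i$ that omit $z$.*

*Proof.* Start with any witness. For each coordinate $i$ that is not alone on its side, in turn, apply Lemma 7(b) with $I=\{i\}$ and $S=\langle z_i\rangle$. Then pass to the subalgebra generated by two tuples $(a,b')$ and $(a',b)$ of the resulting relation. Since $z_i\in Z_i$ in every witness, the first two properties now hold.

By Zorn's lemma, enlarge $R$ inside $\prod Z_i$ to a maximal subalgebra omitting $z$. This is still a witness, with the same algebras $Z_i$. ∎

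We call such a witness *normal*.

## 3. Proof of Theorem 1 and its corollaries

Assume the hypothesis on $e$ in Theorem 1. Let $\mathcal W$ be the variety of all algebras of the given signature in which $e$ is a $k$-edge term.

By Kearnes and Szendrei [10, Theorem 3.5], a variety with a $k$-edge term has, for each $1\le\ell<k$, a $(k+3)$-ary *parallelogram term* $p_\ell$ satisfying
$$
\begin{aligned}
p_\ell(x,x,y;\ y,\dots,y,v,y,\dots,y)&\approx y&&(1\le j\le\ell),\\
p_\ell(y,x,x;\ y,\dots,y,v,y,\dots,y)&\approx y&&(\ell<j\le k).
\end{aligned}
$$
Here $v$ occupies the $j$-th place after the semicolon. Fix such terms for $\mathcal W$. They are idempotent on every member of $\mathcal A\cup\mathcal B$, since every element generates a subalgebra in $\mathcal W$.

The following lemma adapts the argument of [10] that critical relations of large arity have the parallelogram property. We allow coordinates on which the edge identities fail.

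**Lemma 9.** *Let $(R,z)$ be a normal witness. Let $X,Y$ be disjoint nonempty sets of coordinates with $|X|+|Y|\ge k$, and suppose that $Z_i\in\mathcal W$ for all $i\in X\cup Y$. Write tuples as $(w,x,y)$, with $x$ indexed by $X$, $y$ by $Y$, and $w$ by the remaining coordinates, if any. Then*
$$(w,x,y'),\ (w,x',y'),\ (w,x',y)\in R\quad\Longrightarrow\quad(w,x,y)\in R.$$

*Proof.* Suppose not. By maximality, $z$ is generated by $R$ and $(w,x,y)$. Hence $z=f(w,x,y)$ for a unary polynomial $f$ of $\prod Z_i$ with parameters in $R$. This polynomial acts coordinatewise and maps $R$ into $R$. Applying it to all four tuples, we may assume that $z=(w,x,y)$.

Put $\ell=\min(|Y|,k-1)$, so that $1\le k-\ell\le|X|$. Choose distinct $i_1,\dots,i_\ell\in Y$ and distinct $i_{\ell+1},\dots,i_k\in X$. Then
$$p_\ell\bigl((w,x,y'),(w,x',y'),(w,x',y);\ z^{i_1},\dots,z^{i_k}\bigr)=z.$$
On $Y$ this follows from the first family of identities, on $X$ from the second, and elsewhere from idempotence. Thus $z\in R$, a contradiction. ∎

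**Proof of Theorem 1.** Necessity follows from (F3). Assume (1)–(3), and suppose that there is a critical pair $(r,s)$. Take a normal witness $(R,z)$, put $N=r+s$, and write $z_i'$ for the $i$-th entry of $z^i$.

By (1), $N\ge\max(3,k)$. Let $i$ be a left coordinate and $j$ a right coordinate. By $P(1,1)$, the projection of $R$ to $\{i,j\}$ is $Z_i\times Z_j$. Since $N\ge3$, at least one of these two factors is one-generated, so this product is skew-free by (2). Consequently, every congruence $\gamma$ of $Z_i\times Z_j$ satisfies
$$(z_i',z_j)\mathrel\gamma(z_i,z_j')\quad\Longrightarrow\quad(z_i',z_j)\mathrel\gamma(z_i,z_j).\tag{$*$}$$

*Step 1: some $Z_i$ lies outside $\mathcal W$.*

Suppose that all $Z_i$ lie in $\mathcal W$. Take $X=\{1,N\}$ and $Y=\{2,\dots,N-1\}$. For $x\in Z_1\times Z_N$, consider the nonempty fibre
$$R_x=\{y:(x,y)\in R\}.$$
By Lemma 9, fibres that meet are equal. The relation $R_x\cap R_{x'}\ne\varnothing$ is compatible with the operations, so it is a congruence of $Z_1\times Z_N$.

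The fibres over $(z_1',z_N)$ and $(z_1,z_N')$ both contain $z|_Y$. By $(*)$, so does the fibre over $(z_1,z_N)$. Hence $z\in R$, a contradiction.

A factor outside $\mathcal W$ is not one-generated, so its coordinate is alone on its side. By symmetry, assume that $r=1$ and $Z_1\notin\mathcal W$. Condition (3) gives $P(1,k-1)$, so $s\ge k$. The factors $Z_2,\dots,Z_N$ are one-generated and lie in $\mathcal W$. From now on we use Lemma 9 with
$$X=\{2\},\qquad Y=\{3,\dots,N\}.$$

*Step 2: $s\ge3$.*

Suppose that $s=2$. For $(w,x)\in Z_1\times Z_2$, put
$$R_{w,x}=\{y\in Z_3:(w,x,y)\in R\}.$$
These sets are nonempty, and for fixed $w$ they cover $Z_3$. By Lemma 9 they form a partition of $Z_3$ for each fixed $w$. Therefore
$$\bigl\{((w,y),(w,y')):\ y,y'\in R_{w,x}\text{ for some }x\bigr\}$$
is an equivalence relation on $Z_1\times Z_3$. It is compatible with the operations, so it is a product congruence.

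It follows that the partition does not depend on $w$, and that it consists of the classes of a congruence $\theta$ of $Z_3$. Since $R$ is a subalgebra, the map
$$\varphi:Z_1\times Z_2\to Z_3/\theta,\qquad\varphi(w,x)=R_{w,x},$$
is a homomorphism. We have $\varphi(z_1',z_2)=\varphi(z_1,z_2')=z_3/\theta$. Applying $(*)$ to $\ker\varphi$ gives $\varphi(z_1,z_2)=z_3/\theta$. Hence $z\in R$, a contradiction.

*Step 3: the remaining case.*

Steps 1 and 2 apply to every critical pair. Thus every critical pair has an entry at least 3, and so $P(2,2)$ holds.

Write $z=(w,x,y)$, $z^1=(w',x,y)$ and $z^2=(w,x',y)$. By $P(2,2)$ and (F2), some binary term $t$ satisfies
$$t(w,w)=t(w,w')=w,\qquad t(x',x')=x',\qquad t(x',x)=x.$$
Put $y'=t(y,y)$. Then $R$ contains
$$t(z^2,z^1)=(w,x,y'),\qquad t(z^2,z^2)=(w,x',y'),\qquad z^2=(w,x',y).$$
Lemma 9 gives $z\in R$, a final contradiction. ∎

**Proof of Corollary 2.** The listed properties include (1), (3) and $P(2,2)$, which implies (2). Apply Theorem 1 and (F2).

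For fixed $r,s$, the tables of $A^r\times B^s$ have polynomial size. By (F2), testing $P(r,s)$ requires polynomially many computations of two-generated subalgebras. The algorithm does not need to know the edge term. ∎

**Proof of Corollary 3.** Assume $n\ge2$. Fix $i$, and take $\mathcal A=\mathcal V_i$ and $\mathcal B=\bigcup_{j\ne i}\mathcal V_j$. By hypothesis and (F2), $P(r,s)$ holds whenever $s\le h-1$. This gives (1) and (3). Pairwise independence and (F3) give (2).

Theorem 1 now yields $P(1,n-1)$. Apply (F2) to the free algebras on $x,y$ of the $n$ varieties. We obtain a term $t_i(x,y)$ that equals $x$ in $\mathcal V_i$ and $y$ in every other $\mathcal V_j$. The term
$$t_1(x_1,t_2(x_2,\dots,t_{n-1}(x_{n-1},x_n)\dots))$$
witnesses independence. ∎

**Proof of Corollary 4.** As in [1], add a constant symbol for each $(a,b)\in A\times B$, interpreted as $a$ in $A$ and as $b$ in $B$. The assertion about polynomials is equivalent to independence of the expansions.

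The expansions and their product have no proper subalgebras, and their congruences are unchanged. For $k=3$, conditions (1) and (3) therefore hold automatically, while (2) says that $A\times B$ is skew-free. ∎

## 4. The dichotomy

We use the following published results.

**(K1)** If an idempotent variety with basic operations of arities $n_1,\dots,n_m$ has an edge term, then it has a $k$-edge term for every $k\ge\max(2,1+\sum(n_i-1))$. This is [11, Theorem 4.1], combined with the equivalence of cube and edge terms [2, Theorem 2.12]. See also [9].

**(K2)** A finite idempotent algebra has no edge term if and only if it has subuniverses $\varnothing\ne U\subsetneq D$ with the following property. Each basic operation, restricted to $D$, has a *distinguished argument* such that its value lies in $U$ whenever that argument does [13, Theorem 2.1 and Lemma 3.2].

**(K3)** There is a finite algebra $K$ of finite signature for which the following problem is EXPTIME-complete: given $g_1,\dots,g_\ell,w\in K^n$, decide whether $w\in\langle g_1,\dots,g_\ell\rangle$ (Kozik [12]).

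**Proof of Theorem 6(a).** Given a weak $\mathcal V$-pair, regard its one-generated subalgebras as members of $\mathcal V$. Their product is a finite member of $\mathcal V$, so it has an edge term. By (K1), it has a $k$-edge term. Apply Corollary 2. ∎

In part (b), we add an operation that becomes useful only when a membership problem has a positive answer. This idea follows Freese and Valeriote [5]. Shriner [14] proved a related hardness result for subpower membership under linear Mal'cev conditions. The encoding by supports below handles arbitrary idempotent identities.

**Proof of Theorem 6(b).** Membership in EXPTIME follows by a closure computation in $A^{A^2}\times B^{B^2}$, as in [1].

For hardness, fix a finite $D\in\mathcal V$ and a subset $U$ as in (K2). Fix $u\in U$ and $d\in D\setminus U$. Take $K$ from (K3), with its signature disjoint from $\tau$ and any constants replaced by constant unary operations. Let $g_1,\dots,g_\ell,w\in K^n$ be an instance with $\ell,n\ge1$, and put $G=\langle g_1,\dots,g_\ell\rangle$.

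*The universes.* Introduce new symbols $\star_1,\dots,\star_\ell$, and put
$$\Gamma=K\sqcup\{\star_1,\dots,\star_\ell\},\qquad S=\{1,\dots,n\}\times\Gamma,\qquad q=\lceil\log_2|S|\rceil.$$
Since $\binom{2q}{q}\ge2^q$, we can choose distinct $q$-element subsets $C_s\subseteq\{1,\dots,2q\}$ for $s\in S$.

Our algebras are expansions of
$$A=D^{2q},\qquad B=D,$$
so they form a $\mathcal V$-pair. As $D$ is fixed, $|A|$ is polynomial in $|S|$.

The *support* of $a\in A$ is the set of positions at which its entry lies outside $U$. Say that $a$ *codes* $s$ if its support is $C_s$. Let $\hat s$ be the element with $d$ on $C_s$ and $u$ elsewhere. The element $0=(u,\dots,u)$ codes nothing.

*The operations.* Consider the following partial operations on $S$, where $f$ ranges over the basic operations of $K$:
$$
\begin{aligned}
f((i,c_1),\dots,(i,c_m))&=(i,f^K(c_1,\dots,c_m))&&(c_1,\dots,c_m\in K),\\
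\sigma(i,\star_j)&=(i,\star_{j+1})&&(j<\ell),\\
\lambda(i,\star_j)&=(i,g_j(i))&&(j\le\ell).
\end{aligned}
$$
Lift each of them to a total operation on $A$. If the arguments code elements at which the partial operation has value $s$, return $\hat s$. Otherwise return $0$. On $B$, interpret all these symbols as constant operations with value $u$.

Add one more operation $\kappa$, with $\kappa^B(x,y,v)=y$ and
$$
\kappa^A(x,y,v)=
\begin{cases}
0&\text{if, for some }i,\ x\text{ codes }(i,\star_1)\text{ and }v\text{ does not code }(i,w(i)),\\
x&\text{otherwise.}
\end{cases}
$$
The signature and the algebra $B$ do not depend on the instance. The tables of $A$ can be computed in polynomial time. We claim that $A,B$ are independent if and only if $w\in G$.

*Suppose that $w\in G$.* Write $w=p(g_1,\dots,g_\ell)$ for a term $p$ of $K$, and put
$$v(x)=p\bigl(\lambda(x),\lambda\sigma(x),\dots,\lambda\sigma^{\ell-1}(x)\bigr).$$
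If $x$ codes $(i,\star_1)$, then $v(x)$ codes $(i,w(i))$. Hence $\kappa(x,y,v(x))$ equals $x$ on $A$ and $y$ on $B$.

*Suppose that $w\notin G$.* Write $\bar\star_j$ for the constant word $(\star_j,\dots,\star_j)\in\Gamma^n$, and put $L=G\cup\{\bar\star_1,\dots,\bar\star_\ell\}$. Say that $a\in A^n$ *spells* $c\in\Gamma^n$ if $a_i$ codes $(i,c_i)$ for every $i$. Let $R$ consist of all $(a,b)\in A^n\times B$ such that:

- **(R1)** every $a_i$ has support of size at most $q$;
- **(R2)** if $a$ spells $c$, then $c\in L$;
- **(R3)** if $a$ spells $\bar\star_1$, then $b\in U$.

We check that $R$ is a subalgebra. Let $(a,b)$ result from applying a basic operation to members of $R$.

For an operation of $\tau$, let $(a',b')$ be its distinguished argument. The support of each $a_i$ is contained in that of $a_i'$, which gives (R1). If $a$ spells a word, then (R1) for $a'$ forces these supports to be equal, so $a'$ spells the same word. This gives (R2). It also gives (R3), because $b'\in U$ implies $b\in U$.

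For a lifted operation, (R1) is immediate, and (R3) holds because $b=u$. If $a$ spells $c$, then every argument spells a word, necessarily in $L$. For an operation of $K$, these words lie in $L\cap K^n=G$, so $c\in G$. For $\sigma$ or $\lambda$, the argument spells some $\bar\star_j$, so $c$ is $\bar\star_{j+1}$ or $g_j$, respectively. Thus (R2) holds.

For $\kappa$, each $a_i$ is either $0$ or the corresponding entry of the first argument. This gives (R1) and (R2). If $a$ spelled $\bar\star_1$, then the first argument would too, and the third argument would spell $w\notin L$. This is impossible, so (R3) holds.

Now choose $a$ spelling $\bar\star_1$. Then $(a,u)$ and $((0,\dots,0),d)$ lie in $R$, whereas $(a,d)$ does not. So $P(n,1)$ fails, and the claim is proved.

Since $\mathrm P\ne\mathrm{EXPTIME}$, no polynomial-time algorithm exists. Each fixed $P(N,N)$ can be tested in polynomial time, so none of them characterizes independence. ∎

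By (K2), part (b) applies to the variety generated by
$$\bigl(\{0,1\};\ x\wedge(y\vee z),\ x\wedge(\neg y\vee z)\bigr),$$
which is congruence distributive and 3-permutable. Thus the Aichinger–Mayr algorithm has no extension to all congruence modular varieties. The next result shows that a bound on $k$ is also essential.

**Proposition 10.** *With the signature part of the input, independence is EXPTIME-complete for finite algebras promised to have a common near-unanimity term of unspecified arity.*

*Proof.* Use the preceding construction with $\tau=\varnothing$, $D=\{u,d\}$ and $U=\{u\}$. Regard $A$ and $B$ as disjoint. For each $c\in A\cup B$, add a ternary operation $\mu_c$. It returns $c$ if at least two arguments equal $c$, and it returns $x$ on $(x,x,x)$. In all other cases it returns $0$ in $A$ and $u$ in $B$.

Independent pairs remain independent. For a negative instance, we check that $\mu_c$ preserves $R$. Condition (R1) is clear. Suppose that $(a,b)$ is an output and that $a$ spells a word. Then the $a_i$ are distinct and nonzero, so at most one entry of $(a,b)$ equals $c$.

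Consider the entries of $(a,b)$ other than $0$ and $u$. At an entry equal to $c$, at least two arguments agree with the output. At each of the others, all three agree with it. Hence some argument $(a',b')$ has $a'=a$, and has $b'=b$ unless $b=u$. This proves (R2) and (R3).

Call an idempotent term *good at $c$* if it returns $c$ whenever all but at most one of its arguments equal $c$. For idempotent terms $f,g$, the term $f(g(\bar x_1),\dots,g(\bar x_m))$, with disjoint lists of variables, is good at $c$ whenever $f$ or $g$ is. Composing all the $\mu_c$ in this way gives a common near-unanimity term. ∎

By contrast, Corollary 2 applies to all finite idempotent algebras. This parallels the known gap between the idempotent and general cases of testing Mal'cev conditions [5, 8].

## 5. Sharpness

Fix $r,s\ge1$ and finite sets $A\supseteq\{1,\dots,r\}$ and $B\supseteq\{1,\dots,s\}$, each with at least two elements. Put
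$$z=(1,\dots,r;\,1,\dots,s),\qquad R=(A^r\times B^s)\setminus\{z\}.$$
Give $A$ and $B$ the following binary operations.

- For each map $\rho:A\to A$ with fewer than $r$ values, an operation acting as $\rho(x)$ on $A$ and as $y$ on $B$.
- For each map $\rho:B\to B$ with fewer than $s$ values, an operation acting as $x$ on $A$ and as $\rho(y)$ on $B$.

These operations never output $z$, so they preserve $R$, and $P(r,s)$ fails. If $1\le m<r$ and $a\in A^m$, a retraction onto the set of entries of $a$ supplies the term required in (F2). The same holds on the other side. Thus
$$P(m,n)\text{ fails}\iff m\ge r\text{ and }n\ge s.\tag{$**$}$$
This remains true after adding any operations that preserve $R$.

**The exponents in Theorem 5.** Take $A=\{1,\dots,r\}$ and $B=\{1,\dots,s\}$ with $r,s\ge2$. Then $(**)$ proves the sharpness assertion and completes the proof of Theorem 5.

**Condition (1).** Take $A=\{0,\dots,r\}$, $B=\{0,\dots,s\}$ and $k=r+s+1$. Add the $k$-ary near-unanimity operation $\nu$ that returns $c$ if at least $k-1$ arguments equal $c$, and returns $0$ if there is no such $c$.

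If $\nu$ outputs $z$, then in each of the $k-1$ coordinates at most one argument differs from $z$. So some argument equals $z$. Hence $\nu$ preserves $R$.

Adding a dummy first variable to $\nu$ gives a $k$-edge term. The generated variety is congruence distributive, so its products are skew-free [4]. Conditions (2) and (3) therefore hold. By $(**)$, no single pair with $r+s=k-1$ can be omitted from (1).

**Corollary 4 for 4-edge terms.** In the preceding example, take $(r,s)=(2,1)$. Then $R$ contains every tuple $(a,a;b)$, so it remains a subalgebra after all constants are added. The conclusion about polynomials fails, although $A\times B$ is skew-free.

**Condition (2).** For $k\ge5$ it follows from (1). For $k\le4$, let $A$ and $B$ be copies of the group $\mathbb Z_2$, with a constant naming each pair in $A\times B$.

Every subalgebra of $A\times B^n$ contains $(1;0,\dots,0)$ and is therefore a product. Thus $P(1,n)$ holds for all $n$, and so does $P(n,1)$. However, the subalgebra defined by $x_1+x_2+y_1+y_2=0$ violates $P(2,2)$. So (2) cannot be omitted.

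**Condition (3).** Let $k\ge3$. In the initial construction, take $(r,s)=(1,k-1)$, $A=\{0,1\}$ and $B=\{0,\dots,k-1\}$. Add a $k$-ary operation acting as minimum on $A$ and as $\nu$ on $B$. If it outputs $z$, then all arguments have left entry $1$, and counting on the $k-1$ right coordinates shows that one argument equals $z$. So it preserves $R$.

Also add, on both algebras, the operation $\delta(x,y,v)$ that returns $x$ if $x\in\{y,v\}$ and $0$ otherwise. It preserves $R$, since it can output $z$ only if its first argument is $z$. The terms
$$x,\quad\delta(x,y,v),\quad\delta(x,v,v),\quad\delta(v,x,y),\quad v$$
are Jónsson terms. The generated variety is therefore congruence distributive, and (2) holds.

The algebra $A$ is idempotent, so all one-generated subalgebras of $A$ and $B$ have a common $k$-edge term. By $(**)$, condition (1) holds but $P(1,k-1)$ fails. So (3) cannot be omitted.
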